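# Adaptive contamination costs a factor of two and a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a testing or estimation problem can be solved with $n$ samples when an oblivious adversary deletes slightly more than $2\varepsilon$ of the probability mass. We prove that it can then be solved with $O(n^2)$ samples under strong contamination, where the adversary sees the sample and replaces any $\varepsilon$ fraction of it. For estimation, the error at most doubles. The bound does not depend on the domain or on the class of distributions. Both the square and the factor $2$ are optimal, even for algorithms that already tolerate oblivious total variation contamination.

It follows that five of the six standard contamination models are quadratically equivalent for every testing problem. The sixth, Huber's model, is not equivalent to them. We also show that against deletions, the efficient subsampling reduction has sample size $\Theta(n^2\log n)$.

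## 1. Introduction

### 1.1 Setting

A *problem* is a class $\mathcal P$ of distributions on a countable domain $\mathcal X$, with a set $\mathrm{Ans}(P)$ of correct answers for each $P\in\mathcal P$. We assume countability to avoid measurability questions.

- In a *testing problem*, each $\mathrm{Ans}(P)$ is a singleton. There may be any number of composite hypotheses.
- In an *estimation problem* with accuracy $\alpha$, $\mathrm{Ans}(P)$ is the ball of radius $\alpha$ around a parameter $\vartheta(P)$ in some metric space.
- A problem has *Helly number at most $h$* if a family of sets $\mathrm{Ans}(P)$ has a common point whenever every $h$ or fewer of them do.

In the *oblivious* models, the algorithm receives i.i.d. samples from a distribution $Q$ chosen by an adversary. In the *adaptive* models, the adversary sees $S\sim P^m$ and edits it, and the algorithm receives the resulting multiset. Adversaries know $P$ but not the algorithm's coins.

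| Oblivious | Constraint | Adaptive | Allowed edit |
|---|---|---|---|
| $\mathrm{Sub}(\varepsilon)$ | $Q\le P/(1-\varepsilon)$ | $\mathrm{ASub}(\varepsilon)$ | delete at most $\varepsilon m$ points |
| $\mathrm{Hub}(\varepsilon)$ | $Q\ge(1-\varepsilon)P$ | $\mathrm{AHub}(\varepsilon)$ | insert at most $\varepsilon m$ points |
| $\mathrm{TV}(\varepsilon)$ | $d_{\rm TV}(P,Q)\le\varepsilon$ | $\mathrm{ATV}(\varepsilon)$ | replace at most $\varepsilon m$ points |

The model TV contains both Sub and Hub, and ATV is the strong contamination model. We write $n_{\mathsf A}(\varepsilon)$ for the least sample size that achieves worst-case failure probability at most $1/10$ in model $\mathsf A$. The letter $C$ denotes absolute constants.

### 1.2 Previous results

For two simple hypotheses, Vallinayagam, Pensia and Jog [VPJ] proved that all six models have the same sample complexity up to constants, after rescaling $\varepsilon$ by constants. They asked whether this extends to general testing problems. They also asked whether a small change of $\varepsilon$ can cause a super-quadratic jump in sample complexity.

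The general comparison of adaptive and oblivious adversaries was initiated by Blanc, Lange, Malik and Tan [BLMT]. The best general upper bound we know is due to Blanc and Valiant [BV]. They run an oblivious-robust $n$-sample algorithm on a random subsample of the data. This resists the corresponding adaptive adversary with $O(n^4\log^2|\mathcal X|)$ samples for TV and Hub, and with $O(n^4)$ samples for Sub.

Known lower bounds on the overhead are $\tilde\Omega(n^{4/3})$ for insertions [CHLLN] and $\tilde\Omega(n^2)$ for deletions [BV]. On infinite domains, Lechner, Bie and Kamath [LBK] showed that the gap between Hub and AHub can be infinite. For distribution learning in total variation, Ben-David, Bie, Kamath and Lechner [BBKL] showed that robustness to Sub implies robustness to TV, while robustness to Hub does not.

### 1.3 New results

**Theorem 1 (main theorem).** Let $\varepsilon,\gamma>0$, $\delta\in(0,1)$ and $\rho=2\varepsilon+\gamma\le1/2$. Suppose a problem can be solved under $\mathrm{Sub}(\rho)$ with $n$ samples and failure probability $1/3$. Let
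$$m\ \ge\ C\,\frac{(\rho n)^2+\log(2/\delta)}{\gamma^2}.$$

(a) If it is a testing problem, it can be solved under $\mathrm{ATV}(\varepsilon)$ with $m$ samples and failure probability $\delta$.

(b) If it is an estimation problem with accuracy $\alpha$, the same holds with accuracy $2\alpha$.

(c) For $\mathrm{ASub}(\varepsilon)$ and $\mathrm{AHub}(\varepsilon)$, parts (a) and (b) hold with $\rho=\varepsilon+\gamma$.

(d) The conclusion of (a) holds for any problem of Helly number at most $h$, where $h\ge2$, if we take $\rho=h\varepsilon+\gamma\le1/2$ and replace $1/3$ by $2/(3h)$ and $C$ by $Ch^4$.

**Corollary 2.** For every testing problem, $\varepsilon\le1/6$ and $0<\delta_0\le1$,
$$n_{\rm ATV}(\varepsilon)\le C\delta_0^{-2}\,n_{\rm Sub}\big((2+\delta_0)\varepsilon\big)^2 .$$
Moreover, for any $\mathsf A,\mathsf B\in\{\mathrm{Sub},\mathrm{TV},\mathrm{ASub},\mathrm{AHub},\mathrm{ATV}\}$ and $C\varepsilon\le1/2$,
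$$n_{\mathsf A}(\varepsilon)\le C\,n_{\mathsf B}(C\varepsilon)^2 .$$

**Theorem 3 (optimality).** Fix $\varepsilon,\rho\in(0,1/2)$. All the problems below have finite domains.

(a) *The square is necessary.* For all large $K$, some binary testing problem has $n_{\rm TV}(\rho)=O_\rho(\sqrt K)$, while $n_{\mathsf A}(\varepsilon)>\varepsilon K/10$ in all three adaptive models.

(b) *The factor $2$, and in general the factor $h$, is necessary.* Let $h\ge2$, $\rho<h\varepsilon$ and $\beta>0$. There is an $n_0$ such that for every $M$, some problem with $h$ possible answers has the following two properties. It can be solved under $\mathrm{TV}(\rho)$ with $n_0$ samples and failure probability $\beta$. Under $\mathrm{ATV}(\varepsilon)$, every algorithm with at most $M$ samples has failure probability at least $0.9/h$. For $h=2$ the problem is a binary test.

(c) *Huber's model is an exception, and jumps are unbounded.* Let $0<\varepsilon'<\varepsilon\le\rho$. There is an $n_0$ such that for every $M$, some binary testing problem has
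$$n_{\rm Hub}(\rho)\le n_0,\qquad n_{\rm TV}(\varepsilon')\le n_0,\qquad M<n_{\rm Sub}(\varepsilon)\le n_{\rm TV}(\varepsilon)<\infty .$$

Corollary 2 and Theorem 3 answer both questions of [VPJ]. Our last result applies to all problems and preserves computational efficiency.

**Theorem 4 (subsampling).**

(a) Let $\varepsilon,\gamma>0$ and $\rho=\varepsilon+\gamma\le1/2$. Suppose an $n$-sample algorithm has failure probability $\beta$ under $\mathrm{Sub}(\rho)$. Run it on $n$ points chosen without replacement from the data. Under $\mathrm{ASub}(\varepsilon)$ with $m\ge2n$ samples, its failure probability is at most
$$\beta+C\,\frac n\gamma\sqrt{\frac{\log m}{m}} .$$

(b) For every $\varepsilon\in(0,1/2)$ there is a $c>0$ such that the following holds for all large even $n$. For some problem, some $n$-sample algorithm has failure probability at most $0.1$ under $\mathrm{Sub}(1/2)$. Yet its subsampled version has failure probability at least $0.8$ under $\mathrm{ASub}(\varepsilon)$ with $m=\lceil cn^2\log n\rceil$.

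For fixed rates and failure probabilities, the comparison with prior work is as follows.

| Conversion | [BV] | This paper |
|---|---|---|
| TV to ATV, testing | $O(n^4\log^2\lvert\mathcal X\rvert)$ | $\Theta(n^2)$, even starting from Sub |
| Sub to ASub, testing | $O(n^4)$ | $\Theta(n^2)$ |
| Sub to ASub by subsampling, all problems | $O(n^4)$ | $\Theta(n^2\log n)$ |

The results of [BV] keep the rate unchanged. Ours need the slack $\gamma$, and the first row needs the factor $2$. Theorem 3(b) shows that no domain-independent bound can avoid that factor. The algorithm in Theorem 1 is not computationally efficient; see Section 7.

### 1.4 Method

The algorithm outputs an answer for any distribution that has a "regular" sample close to the data. It is correct if regular samples from incompatible distributions cannot overlap heavily. This scheme is familiar from resilience [SCV], and overlaps also relate insertions to deletions in [LBK]. Combined with the subtractive case of [BV], it would give a bound of order $n^4$.

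To reach $n^2$, we approximate the gradient of the algorithm's failure probability using $O(n)$ runs of the algorithm. These runs involve only $O(n^2)$ points, so they cannot overfit a sample of size $Cn^2$. The approximation does not control the largest values of the gradient, so we delete the corresponding points from the overlap. Deletion changes the gradient, and a fixed-point theorem resolves this circularity. Theorem 4(b) shows that without the extra deletion a logarithm is lost.

The argument uses Maurey's empirical method and the change of measure from PAC-Bayes and sample compression bounds. It also draws on the duality proofs of the dense model theorem [Gow, RTTV]. For related subsampling theorems for constraint satisfaction problems of growing arity, see [BCCFM].

We quote two standard results.

- **DKW inequality [Mas].** If $D$ is the Kolmogorov distance between a law on $\mathbb R$ and the empirical law of $m$ i.i.d. samples from it, then $\Pr(mD^2>u)\le2e^{-2u}$.
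- **Kakutani–Fan–Glicksberg theorem [Gli].** Let $\mathcal K$ be a nonempty compact convex subset of a normed space. A correspondence from $\mathcal K$ to itself with closed graph and nonempty convex values has a fixed point.

We write $Pg=\sum_xP(x)g(x)$. We write $\mathcal D_\kappa(P)$ for the set of probability distributions $Q\le\kappa P$. It is convex and compact in $\ell^1(\mathcal X)$.

## 2. An interpolation inequality

Let $f:\mathcal X^n\to[0,1]$ be symmetric, and put $F(Q)=\mathbb E_{Q^n}f$. Set $N=2n$. For $y\in\mathcal X^N$, let $\tilde f(y)$ be the average of $f$ over all $n$-element subsets of the coordinates. Then $F(Q)=\mathbb E_{Q^N}\tilde f$.

For $\omega=(\theta,y)\in[0,\pi/2]\times\mathcal X^N$, define
$$g(\omega,x)=\sin(2\theta)\,\big[\tilde f(x,y_2,\dots,y_N)-\tilde f(y)\big]\in[-1,1].$$
Given distributions $W$ and $Q$, let $R_\theta=\sin^2\!\theta\,W+\cos^2\!\theta\,Q$. Let $\nu_{W,Q}$ be the law of $\omega$ when $\theta$ is uniform and $y\sim R_\theta^N$. For a parameter $\eta>0$, define
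$$G(x)=\mathbb E_{\nu_{W,Q}}\,g(\omega,x),\qquad V(x)=\mathbb E_{\nu_{W,Q}}\,g(\omega,x)^2,$$
$$a=G-\eta V,\qquad b=G+\eta V .$$
The maps $(W,Q)\mapsto a$ and $(W,Q)\mapsto b$ are continuous from $\ell^1\times\ell^1$ to $\ell^\infty$.

**Lemma 5.** $\displaystyle F(W)-F(Q)\le\frac\pi2\big(N\,(Wa-Qb)+\eta\big)$.

*Proof.* Differentiate $F(R_\theta)$, use the symmetry of $\tilde f$, and integrate over $\theta$. Since $W-Q$ has total mass zero, this gives
$$F(W)-F(Q)=\frac{\pi N}2\,(W-Q)G=\frac{\pi N}{2}\big(Wa-Qb+\eta\,(W+Q)V\big).$$
It remains to show that $(W+Q)V\le1/N$.

Fix a distribution $R$. Take the orthogonal Hoeffding decomposition $f=\sum_{J\subseteq[n]}f_{|J|}(y_J)$ under $R^n$, and let $\sigma_d^2=\mathbb Ef_d^2$. Then
$$\sum_{d\ge1}\binom nd\sigma_d^2=\operatorname{Var}f\le\frac14.$$
Averaging over subsets gives $\tilde f=\sum_{J\subseteq[N],\,|J|\le n}p_{|J|}f_{|J|}(y_J)$, where $p_d=\binom nd/\binom Nd\le2^{-d}$. For independent $x\sim R$ and $y\sim R^N$, orthogonality and $dp_d\le1/2$ give
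$$\mathbb E\big[\tilde f(x,y_2,\dots,y_N)-\tilde f(y)\big]^2=2\sum_{d=1}^n\frac dN\binom Ndp_d^2\sigma_d^2=\frac2N\sum_{d=1}^n d\,p_d\binom nd\sigma_d^2\le\frac1{4N}.$$
Finally, $\sin^2(2\theta)(W+Q)\le4R_\theta$. Apply the last bound with $R=R_\theta$ and average over $\theta$. ∎

## 3. Overlapping samples

**Proposition 6.** Let $h\ge2$, $0<\gamma\le\rho\le1/2$, $\eta,\delta\in(0,1)$ and $\kappa=1/(1-\rho)$. Suppose
$$m\ge Ch^2\gamma^{-2}\big((\rho n/\eta)^2+\log(2/\delta)\big).$$
To each pair $(P,f)$ one can assign a set of *regular* samples in $\mathcal X^m$, of $P^m$-probability at least $1-\delta$, with the following property.

Let $S_j$ be regular for $(P_j,f_j)$, for $j=1,\dots,h$. If the multisets $S_1,\dots,S_h$ have at least $(1-\rho+\gamma)m$ points in common, then there is a single distribution $W$ with
$$F_j(W)\le\max_{Q\in\mathcal D_\kappa(P_j)}F_j(Q)+\pi\eta\qquad\text{for all }j.$$

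*Proof.* Set
$$\zeta=\gamma/h,\qquad r=\lceil\rho N/\eta^2\rceil,\qquad k=rN,\qquad s=\frac1{4\eta r}.$$
Since $\rho k\le2(\rho N/\eta)^2+1$, the hypothesis on $m$ gives
$$m\ge4\zeta^{-2}\big(2\rho k+\log(3/\delta)\big).\tag{1}$$
As $\zeta\le\rho$, this also gives $k/m\le\zeta/2$.

**Step 1: regular samples.** Let $S=(X_1,\dots,X_m)$ have empirical distribution $\hat P$. For $\omega_1,\dots,\omega_r$, put
$$\bar g(x)=\frac1r\sum_{l=1}^r g(\omega_l,x),\qquad \Delta=\sup_t\big|\hat P(\bar g>t)-P(\bar g>t)\big| .$$
We will define regularity so that every regular $S$ satisfies
$$\mathbb E_{\omega_1,\dots,\omega_r\sim\nu_{W,Q}}\,\Delta\le\zeta\qquad\text{for all }W\in\mathcal D_\kappa(\hat P),\ Q\in\mathcal D_\kappa(P),\tag{2}$$
where the $\omega_l$ are independent.

A *recipe* consists of $r$ angles $\theta_l$, each followed by $N$ entries. Each entry is either an index in $[m]$ or a point of $\mathcal X$. Given $S$, a recipe determines $\omega_1,\dots,\omega_r$ by substituting $X_i$ for each index $i$.

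For a distribution $w$ on $[m]$, define a law $\lambda_{w,Q}$ on recipes as follows. The angles are independent and uniform. Each entry following $\theta_l$ is, independently, an index drawn from $w$ with probability $\sin^2\theta_l$, and otherwise a point drawn from $Q$. Let $\lambda_0=\lambda_{\mathrm{unif},P}$. This law does not depend on $S$.

Put $\Gamma=m(\Delta-k/m)_+^2$. Fix a recipe, draw $S\sim P^m$, and condition on the at most $k$ sample points that the recipe uses. Then $\bar g$ is fixed, and the other $m'$ points are i.i.d. If $\Delta'$ is their discrepancy, then $\Delta\le k/m+(m'/m)\Delta'$. Hence $\Gamma\le m'\Delta'^2$, and the DKW inequality gives
$$\mathbb E_S\,e^\Gamma\le1+\int_0^\infty e^u\cdot2e^{-2u}\,du=3 .$$

Call $S$ *regular* if $\mathbb E_{\lambda_0}e^\Gamma\le3/\delta$. By Fubini's theorem and Markov's inequality, this has probability at least $1-\delta$.

Let $S$ be regular, and let $W,Q$ be as in (2). Put $w_i=W(X_i)/(m\hat P(X_i))\le\kappa/m$. A recipe from $\lambda_{w,Q}$ produces independent $\omega_l\sim\nu_{W,Q}$. Also $\lambda_{w,Q}\le\kappa^k\lambda_0$. Jensen's inequality and $\log\kappa\le2\rho$ give
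$$\mathbb E_{\lambda_{w,Q}}\Gamma\le2\rho k+\log(3/\delta).$$
By (1), $\mathbb E\Delta\le k/m+\sqrt{\mathbb E\Gamma/m}\le\zeta$. This proves (2).

**Step 2: two pointwise inequalities.** For independent $\omega_l\sim\nu_{W,Q}$, every $x$, and every real $c$,
$$\mathbb E\max(\bar g(x),c-s)\le\max(b(x),c),\qquad \mathbb E\min(\bar g(x),c+s)\ge\min(a(x),c).\tag{3}$$
To prove the first, suppress $x$ and let $B=\max(b,c)$. Put $u=B-(c-s)\ge s$ and $v=B-G\ge\eta V$. The variable $\bar g$ has mean $G$ and variance at most $V/r=4s\eta V\le4uv$. Therefore
$$\mathbb E\max(\bar g,c-s)=B-\frac{u+v}2+\frac12\,\mathbb E|\bar g-(c-s)|\le B-\frac{u+v}2+\frac12\sqrt{(u-v)^2+4uv}=B .$$
The second inequality is the first applied to $-g$ and $-c$.

**Step 3: a simultaneous response.** Let $\hat P_j$ be the empirical distribution of $S_j$, and let $T=\min_j\hat P_j$ pointwise. The measure $T$ has mass at least $1-\rho+\gamma$. Define the nonempty compact convex set
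$$\mathcal K=\mathcal D_\kappa(T)\times\mathcal D_\kappa(P_1)\times\dots\times\mathcal D_\kappa(P_h).$$
Fix $(W,Q_1,\dots,Q_h)\in\mathcal K$. Let $a_j,b_j$ be the functions of Section 2 for $(f_j,W,Q_j)$. We claim that some $(W',Q_1',\dots,Q_h')\in\mathcal K$ satisfies
$$W'a_j-Q_j'b_j\le\eta/N\qquad\text{for all }j.\tag{4}$$

*Choice of $W'$.* Let $D_j\le T$ be a measure of mass $\zeta$ that takes the largest values of $a_j$. That is, for some threshold $c_j'$, we have $a_j\ge c'_j$ on the support of $D_j$, and $a_j\le c_j'$ on the support of $T-D_j$. The measure $T-\max_jD_j$ has mass at least $1-\rho$. Let $W'$ be its normalization. Then $W'\in\mathcal D_\kappa(T)$, and for every $j$,
$$(1-\rho)W'+D_j\le\hat P_j,\qquad a_j\le c_j'\ \text{ on the support of }W'.$$

*Choice of $Q_j'$.* Remove mass $\rho$ from $P_j$ at the smallest values of $b_j$, and normalize. If $c_j$ is the corresponding threshold, then $b_j\ge c_j$ on the support of $Q_j'$, and
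$$P_j\max(b_j,c_j)=(1-\rho)\,Q_j'b_j+\rho c_j .$$

*Proof of (4).* Drop the index $j$. If $c'\le c$, then $W'a\le c'\le c\le Q'b$, and we are done.

Otherwise, let $\phi$ clip real numbers to the interval $[c-s,\,c'+s]$. Then
$$\min(t,c'+s)\le\phi(t)\le\max(t,c-s).$$
The first inequality in (3) gives
$$\mathbb E\,P\phi(\bar g)\le(1-\rho)\,Q'b+\rho c .$$
Split $\hat P$ into $(1-\rho)W'$, $D$, and a remainder of mass $\rho-\zeta$. Use the second inequality in (3) on the first two parts, and $\phi\ge c-s$ on the remainder. This gives
$$\mathbb E\,\hat P\phi(\bar g)\ge(1-\rho)\,W'a+\zeta c'+(\rho-\zeta)(c-s).$$
On the other hand, (2) gives
$$\mathbb E\,(\hat P-P)\phi(\bar g)=\mathbb E\int_{c-s}^{c'+s}\big[\hat P(\bar g>t)-P(\bar g>t)\big]\,dt\le\zeta\,(c'-c+2s).$$
When we combine these three bounds, both thresholds cancel:
$$(1-\rho)(W'a-Q'b)\le(\rho+\zeta)s\le2\rho s .$$
Thus $W'a-Q'b\le4\rho s=\rho/(\eta r)\le\eta/N$, which is (4).

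**Step 4: the fixed point.** Map each point of $\mathcal K$ to the set of points of $\mathcal K$ that satisfy (4). These sets are nonempty and convex. The graph is closed because $a_j$ and $b_j$ vary continuously.

So there is a fixed point. It satisfies $Wa_j-Q_jb_j\le\eta/N$ for all $j$. Lemma 5 now gives $F_j(W)\le F_j(Q_j)+\pi\eta$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Take $h=2$ in parts (a)–(c). Let $A$ be the given algorithm, which we may assume shuffles its input. Put
$$f_P(y)=\Pr\big(A(y)\notin\mathrm{Ans}(P)\big).$$
By assumption, $F_P\le2/(3h)$ on $\mathcal D_\kappa(P)$, where $\kappa=1/(1-\rho)$. Apply Proposition 6 with $\eta=1/(10h)$.

Given data $Z$, let $\mathcal L(Z)$ be the set of $P'\in\mathcal P$ such that $Z$ is an allowed corruption of some sample that is regular for $(P',f_{P'})$. With probability at least $1-\delta$ the clean sample is regular, and then the true $P$ lies in $\mathcal L(Z)$.

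Take any $P_1,\dots,P_h\in\mathcal L(Z)$, with witnessing samples $S_1,\dots,S_h$. The number of points common to these samples is at least:

- $(1-h\varepsilon)m$ for ATV, since each $S_j$ misses at most $\varepsilon m$ points of $Z$;
- $(1-\varepsilon)m$ for ASub, since each $S_j$ contains $Z$;
- $(1-\varepsilon)m$ for AHub with $h=2$, since $Z$ contains both samples and $|Z|\le(1+\varepsilon)m$.

In each case this equals $(1-\rho+\gamma)m$. Hence some $W$ satisfies
$$F_{P_j}(W)\le\frac2{3h}+\frac{\pi}{10h}<\frac1h\qquad\text{for all }j .$$
By a union bound, $A$ run on $W^n$ is correct for all of $P_1,\dots,P_h$ with positive probability. So **any $h$ members of $\mathcal L(Z)$ have a common correct answer.**

For testing, all members of $\mathcal L(Z)$ have the same answer, and we output it. For estimation, we output $\vartheta(P')$ for any $P'\in\mathcal L(Z)$. It lies within $2\alpha$ of $\vartheta(P)$ whenever $P\in\mathcal L(Z)$. For Helly number at most $h$, we output an answer common to all of $\mathcal L(Z)$. If $\mathcal L(Z)$ is empty, the output is arbitrary. ∎

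We next record two elementary observations.

**(O1)** Two samples of size $m$ at Hamming distance at most $\varepsilon m$ have a common corruption in each adaptive model at rate $\varepsilon$. One can delete the differing positions, insert the other sample's differing points, or turn one sample into the other.

**(O2)** If $d_{\rm TV}(P,Q)\le\varepsilon$, then $P^m$ and $Q^m$ can be coupled so that their Hamming distance exceeds $t\varepsilon m$ with probability at most $1/t$. This is Markov's inequality for the coordinatewise optimal coupling.

*Proof of Corollary 2.* Let $n=n_{\rm Sub}((2+\delta_0)\varepsilon)$. If $\varepsilon n<1$, an adaptive adversary cannot edit a sample of size $n$ at all. Otherwise, Theorem 1 with $\gamma=\delta_0\varepsilon$ gives the first claim.

For the second claim, take an $n$-sample test with failure probability $1/10$ in model $\mathsf B$ at rate $\varepsilon_0\le1/2$. We first obtain an $n$-sample test for $\mathrm{Sub}(\varepsilon_0/20)$ with failure probability $0.3$. This is immediate if $\mathsf B$ is Sub or TV.

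If $\mathsf B$ is adaptive, call a sample *safe for $j$* if, on each of its corruptions, the test outputs $j$ with probability greater than $1/2$. A clean sample is safe for the correct answer with probability at least $0.8$. By (O1), samples that are safe for different answers are more than $\varepsilon_0n$ apart. Output $j$ if some sample safe for $j$ lies within distance $\varepsilon_0n/2$ of the input. By (O2), this rule fails with probability at most $0.3$ under $\mathrm{TV}(\varepsilon_0/20)$.

Next we obtain tests for all three adaptive models at rate $\varepsilon_0/60$, with failure probability $1/20$ and $O(n^2)$ samples. If $\varepsilon_0n$ is below a small constant, take a plurality vote over a constant number of runs; the adversary then has no edits available. Otherwise, apply Theorem 1 with $\gamma=\varepsilon_0/60$.

Finally, by (O2), the ATV test has failure probability at most $1/10$ under TV, and hence under Sub, at rate $\varepsilon_0/1200$. ∎

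## 5. Lower bounds

One construction proves all of Theorem 3. It combines sample points that encode the distribution [BBKL], the deletion of collisions [BV], and Shamir's secret sharing [Sha].

### 5.1 The construction

The parameters are integers $h,K,L$ and a number $\mu\in(0,1]$. Fix an integer $q\ge2/(1-2\rho)$. A *key* is a pair $(e,z)$ consisting of a label $e\in[h]$ and a function $z:[L]\to[q]$. Identify the keys with distinct elements of a finite field $\mathbb F$ with $|\mathbb F|>K$.

A distribution of *type* $l\in[h]$ is specified by:

- a function $z_e:[L]\to[q]$ for each $e\ne l$;
- a label $e_j\ne l$ and a slope $\alpha_j\in\mathbb F$ for each *bucket* $j\in[K]$.

A sample point has two independent components.

- Its *record* is $(i,y)\in[L]\times[q]^h$. Here $i$ is uniform, $y_e=z_e(i)$ for $e\ne l$, and $y_l$ is independent and uniform.
- Its *share* is blank with probability $1-\mu$. Otherwise it is $\big(j,\,t,\,(e_j,z_{e_j})+t\alpha_j\big)$, with $j\in[K]$ and $t\in\mathbb F\setminus\{0\}$ independent and uniform.

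The correct answers for type $l$ are $[h]\setminus\{l\}$. For $h=2$ this is a binary test.

**Lemma 7.** Fix $\tau,\beta>0$, and let $K$ be large in terms of them. There is an algorithm using $O_{\rho,\tau,\beta}(\sqrt K)$ samples from $Q$ with the following guarantee. It fails with probability at most $\beta$ whenever $d_{\rm TV}(P,Q)\le\rho$ and $\min(P,Q)$ gives mass at least $\tau$ to non-blank points. The sample size does not depend on $L$.

*Proof.* Consider the share marginal of $\min(P,Q)$. Every bucket has mass at most $1/K$. So at least $\tau K/2$ buckets have mass at least $\tau/(2K)$.

A single share has mass at most $K^{-2}\le\tau/(8K)$. Therefore each of these buckets contains two disjoint sets of genuine shares, each of $Q$-mass at least $\tau/(8K)$.

With $\mathrm{Poisson}(D\sqrt K)$ samples, these sets are hit independently. For large $K$, the probability that no bucket has both of its sets hit is at most
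$$\exp\Big(-\frac{\tau K}2\big(1-e^{-D\tau/(8\sqrt K)}\big)^2\Big)\le e^{-D^2\tau^3/512}.$$
Choose $D$ large. With probability at least $1-\beta/2$, the first $\lceil2D\sqrt K\rceil$ samples then contain two distinct genuine shares from one bucket.

For each pair of these samples with equal $j$ and different $t$, evaluate the line through the two shares at $t=0$. Keep the result if it is a key. This gives $O(D^2K)$ candidates, and on the event above one of them is genuine.

Score a candidate $(e,z)$ by $Q\{y_e=z(i)\}$. A genuine key scores at least $1-\rho$. Any key with label $l$ scores at most $1/q+\rho$. The gap is at least $(1-2\rho)/2$.

Using $O_{\rho,\tau,\beta}(\log K)$ fresh samples, estimate all scores to within $(1-2\rho)/5$, with failure probability $\beta/2$. Output the label of the best candidate. ∎

### 5.2 Proof of Theorem 3

For the lower bounds, choose the type uniformly, and then choose all its parameters uniformly and independently.

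The *skeleton* of a sample lists the record indices $i$, the blank positions, and the pairs $(j,t)$. Its law does not depend on the type or the parameters. Take $L$ so large that, for all sample sizes under consideration, the record indices are distinct except with probability $1/(20h)$.

Call a bucket *crowded* if it holds at least two shares of the sample. Given a skeleton with distinct record indices, two facts hold:

- The vectors $y$ are i.i.d. uniform.
- The value of a share in an uncrowded bucket is uniform and independent of the keys, the labels and the rest of the sample. This is because its slope is used nowhere else.

**(a)** Take $h=2$ and $\mu=1$. Lemma 7 with $\tau=1-\rho$ gives the upper bound.

By the two facts, samples from the two types can be coupled so that they share a skeleton and, when the record indices are distinct, agree outside crowded buckets. The expected number of points in crowded buckets is at most $m^2/K$. For $m\le\varepsilon K/10$, this number exceeds $\varepsilon m$ with probability at most $0.1$.

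Each adversary draws the other sample from the coupling, conditionally on its own, and applies (O1). The two corrupted datasets then coincide with probability at least $0.8$. So every test has failure probability at least $0.4$.

**(b)** Choose $\mu$ with $\rho<\mu<\min(1,h\varepsilon)$. Lemma 7 applies with $\tau=\mu-\rho$.

Suppose the record indices are distinct. The adversary for type $l$ proceeds as follows.

1. It defines $z_l(i)=y_l$ on the observed records and chooses the other values of $z_l$ uniformly.
2. It relabels each bucket to $l$, independently with probability $1/h$.
3. In each relabelled crowded bucket, it recomputes the shares using the key $(l,z_l)$.

Condition on the skeleton. The functions $z_1,\dots,z_h$ are now i.i.d. uniform, and every record has $y=(z_1(i),\dots,z_h(i))$. The bucket labels are i.i.d. uniform on $[h]$. Shares in crowded buckets follow these labels, and shares in uncrowded buckets have independent uniform values. So the corrupted sample is independent of $l$, and any algorithm fails on it with probability at least $1/h$.

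It remains to check the budget. Let $B$ be the number of edited points. Since $B=0$ unless some bucket is crowded, $\Pr(B>0)\le m^2/K$.

Also, $B$ is at most the number of non-blank points in relabelled buckets. That number has mean $m\mu/h$ and variance at most $m+m^2/K$. By Chebyshev's inequality,
$$\Pr(B>\varepsilon m)\le\min\Big\{\frac{m^2}K,\ \frac{1/m+1/K}{(\varepsilon-\mu/h)^2}\Big\}=O_{\varepsilon,\mu,h}(K^{-1/3}),$$
uniformly in $m$.

Fix $K$, independently of $M$, so that this is at most $1/(20h)$ and Lemma 7 applies. The adversary does nothing if the record indices repeat or the budget would be exceeded. The failure probability is then at least $1/h-2/(20h)=0.9/h$.

**(c)** Take $h=2$, $\mu=\varepsilon$, and $K$ a large constant. Lemma 7 applies to $\mathrm{Hub}(\rho)$ with $\tau=(1-\rho)\varepsilon$. It applies to $\mathrm{TV}(\varepsilon')$ with $\tau=\varepsilon-\varepsilon'$.

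Under $\mathrm{Sub}(\varepsilon)$, the adversary conditions on the share being blank. The sample is then independent of the type unless a record index repeats. Hence $n_{\rm Sub}(\varepsilon)>M$.

Finally, distributions of different types are at total variation distance at least $1-1/q>2\rho\ge2\varepsilon$. The domain is finite, so $n_{\rm TV}(\varepsilon)<\infty$. ∎

## 6. Subsampling

### 6.1 The upper bound

Let $\Phi_\kappa(P)=\max_{Q\in\mathcal D_\kappa(P)}F(Q)$. We compare a sample with one of twice the size, using a multiplicative-weights argument.

**Lemma 8.** Let $P$ be the empirical distribution of a list of $2m$ points, where $m\ge2$. Let $\hat P$ be the empirical distribution of a uniformly random half of the list. Let $1\le\kappa\le2$, $0<\xi\le1/8$, and $\kappa'=\kappa(1+\xi)/(1-2\xi)$. With probability at least $1-1/m$,
$$\Phi_\kappa(\hat P)\le\Phi_{\kappa'}(P)+C\,\frac n\xi\sqrt{\frac{\log m}m}.$$

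*Proof.* Restrict $\mathcal X$ to the support of $P$. Put
$$\Lambda=\frac{3\log(4m)}{\xi m},\qquad \eta=N\sqrt{\Lambda/\xi}.$$
We may assume $\eta\le1/2$, since otherwise the claim is trivial.

*A family of test sets.* Let $\nu_0=\nu_{P,P}$. Consider words $u=((x_1,\sigma_1),\dots,(x_k,\sigma_k))$ with $x_i\in\mathcal X$ and $\sigma_i=\pm1$. Define a probability measure and a function by
$$d\nu_u\propto\prod_{i=1}^k\big(1+\sigma_i\eta\,g(\omega,x_i)\big)\,d\nu_0,\qquad \psi_u(x)=\mathbb E_{\nu_u}g(\omega,x).$$
Words of length $k$ give at most $(4m)^{k+1}$ sets of the form $A=\{\psi_u>t\}$. These sets do not depend on the random half.

Exponential moments under sampling without replacement are at most those under sampling with replacement [Hoe, Theorem 4]. So each fixed set $A$ satisfies
$$\mathbb E\,e^{\xi m\hat P(A)}\le e^{\xi(1+\xi)mP(A)}.$$
Markov's inequality and a union bound now show the following. With probability at least $1-\sum_{k\ge0}(4m)^{-2(k+1)}\ge1-1/m$, every set $A$ arising from a word of length $k$, for every $k$, satisfies
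$$\hat P(A)\le(1+\xi)P(A)+(k+1)\Lambda .\tag{5}$$
Assume this event.

*Approximating $G$.* Fix $W\in\mathcal D_\kappa(\hat P)$ and $Q\in\mathcal D_{\kappa'}(P)$, and let $\nu=\nu_{W,Q}$. Since $W,Q\le4P$, we have $\mathrm{KL}(\nu\|\nu_0)\le N\log4\le2N$.

Start with the empty word $u_0$. Given $u_k$, let
$$s_k=\max_x\big(|G(x)-\psi_{u_k}(x)|-\eta V(x)\big)_+ ,$$
so that $a-s_k\le\psi_{u_k}\le b+s_k$. If $s_k=0$, stop. Otherwise, append a maximizer $x$ together with the sign $\sigma$ of $G(x)-\psi_{u_k}(x)$.

For $|z|\le1/2$ we have $z-z^2\le\log(1+z)\le z$. Therefore
$$\mathrm{KL}(\nu\|\nu_{u_k})-\mathrm{KL}(\nu\|\nu_{u_{k+1}})=\mathbb E_\nu\log\big(1+\sigma\eta g(\omega,x)\big)-\log\big(1+\sigma\eta\psi_{u_k}(x)\big)\ge\eta s_k .$$
Summing gives $\sum_ks_k\le2N/\eta$.

For $t>0$, let $k(t)$ be the first $k$ with $s_k\le\xi t$. Then $k(t)\le\#\{k:s_k>\xi t\}$, so
$$\int_0^\infty k(t)\,dt\le\frac{2N}{\eta\xi}.$$

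*A response.* Let $Q'$ maximize $Q'b$ over $\mathcal D_{\kappa'}(P)$. Then $Q'b=c+\kappa'P(b-c)_+$ for a quantile $c\ge-1$ of $b$. For every $t>0$,
$$\{a>c+t\}\subseteq\{\psi_{u_{k(t)}}>c+(1-\xi)t\}\subseteq\{b>c+(1-2\xi)t\}.$$
Apply (5) to the middle set and integrate over $0<t\le2$. This range suffices because $a\le1$. We obtain
$$\hat P(a-c)_+\le\frac{1+\xi}{1-2\xi}\,P(b-c)_++\frac{4N\Lambda}{\eta\xi}.$$
Consequently,
$$Wa\le c+\kappa\hat P(a-c)_+\le Q'b+\frac{8N\Lambda}{\eta\xi}=Q'b+\frac{8\eta}{N}.$$

Keep $W$ fixed, and map $Q$ to the set of all $Q'\in\mathcal D_{\kappa'}(P)$ with $Wa-Q'b\le8\eta/N$. As in Step 4 of Proposition 6, there is a fixed point. At that point, Lemma 5 gives $F(W)\le F(Q)+9\pi\eta/2$. ∎

*Proof of Theorem 4(a).* Fix $P$, and let $f$ be the symmetrized failure probability of the algorithm. Let $\hat P_j$ be the empirical distribution of $2^jm$ i.i.d. points from $P$.

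Apply Lemma 8 successively for $j=0,1,\dots$, with $\xi_j=\gamma2^{-j/4}/32$ and starting from $\kappa_0=1/(1-\varepsilon)$. Step $j$ multiplies $\kappa$ by at most $e^{4\xi_j}$, and $4\sum_j\xi_j\le\gamma$. So all the values of $\kappa$ are at most
$$\frac{e^\gamma}{1-\varepsilon}\le\kappa_*:=\frac1{1-\rho}\le2 .$$
The errors and the exceptional probabilities are summable. Hence, for every $j$,
$$\mathbb E\,\Phi_{\kappa_0}(\hat P_0)\le\mathbb E\,\Phi_{\kappa_*}(\hat P_j)+C\,\frac n\gamma\sqrt{\frac{\log m}m}.$$

If $W\in\mathcal D_{\kappa_*}(\hat P_j)$, then $\min(W,\kappa_*P)$ has mass at least $1-2d_{\rm TV}(\hat P_j,P)$. It can be increased to a member of $\mathcal D_{\kappa_*}(P)$. Thus
$$\Phi_{\kappa_*}(\hat P_j)\le\Phi_{\kappa_*}(P)+2n\,d_{\rm TV}(\hat P_j,P).$$
The last term tends to zero in expectation, and $\Phi_{\kappa_*}(P)\le\beta$.

After any allowed deletion, the empirical distribution of the data lies in $\mathcal D_{\kappa_0}(\hat P_0)$. Sampling from the data without replacement, instead of with replacement, changes probabilities by at most $\min(1,n^2/m)$. This is absorbed in the error term. ∎

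### 6.2 The logarithm is necessary

*Proof of Theorem 4(b).* Write $n=2d$. Define $P$ to have:

- mass $\varepsilon/3$ spread uniformly over *names* $(i,z)\in[d]\times[d]$;
- mass $\varepsilon/3$ spread uniformly over *hints* $(i,\sigma)\in[d]\times\{\pm1\}^d$;
- the remaining mass on a dummy point.

We call $i$ the block of a name or hint. Take $\mathcal P=\{P\}$, with correct answer $0$.

Let $Z_\pm$ count the pairs consisting of a name $(i,z)$ in the first half of the input and a hint $(i,\sigma)$ in the second half, with $\sigma_z=\pm1$. The algorithm outputs $1$ if $Z_+\ge400$ and $Z_-=0$, and outputs $0$ otherwise.

For i.i.d. input, write $E_\pm=\mathbb EZ_\pm$. Suppose that in every block, the names and the hints each have mass at most $1/d$. Expanding the variance over pairs that share a point gives
$$\operatorname{Var}Z_\pm\le3E_\pm.\tag{6}$$

*Oblivious deletions.* Let $Q\le2P$. Then (6) applies. Put
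$$u_{iz}=Q(i,z)\le d^{-2},\qquad v_i=\sum_\sigma Q(i,\sigma),\qquad w_{iz}=\sum_\sigma Q(i,\sigma)\sigma_z .$$
Bessel's inequality gives $\sum_zw_{iz}^2\le2^d\sum_\sigma Q(i,\sigma)^2\le v_i/d$. By Cauchy–Schwarz, omitting blocks with $v_i=0$,
$$(E_+-E_-)^2=d^4\Big(\sum_{i,z}u_{iz}w_{iz}\Big)^2\le d^4\Big(\sum_{i,z}u_{iz}v_i\Big)\Big(\sum_{i,z}\frac{u_{iz}w_{iz}^2}{v_i}\Big)\le E_++E_- .$$
If $E_-\ge30$, then (6) gives $\Pr(Z_-=0)\le0.1$. If $E_-<30$, the last display forces $E_+<40$, so $\Pr(Z_+\ge400)\le0.1$. In both cases the failure probability is at most $0.1$.

*Adaptive deletions.* Let $m=\lceil cn^2\log n\rceil$ and $D=21000/\varepsilon^2$. The count of each name is binomial with mean
$$\lambda=\frac{\varepsilon m}{3d^2}\sim\frac{4c\varepsilon}{3}\log d .$$
By Stirling's formula, this count is at least $D\lambda$ with probability at least $\exp(-(D\log D-D+1+o(1))\lambda)$. For small $c$, this exceeds $d^{-1/2}$.

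Multinomial counts are negatively associated. So with probability at least $1-d(1-d^{-1/2})^d=1-o(1)$, every block $i$ has such a name $(i,z_i)$. Choose these by looking only at the names.

The adversary keeps $\lceil D\lambda\rceil$ copies of each $(i,z_i)$ and deletes all other names. It also deletes every hint $(i,\sigma)$ with $\sigma_{z_i}=-1$. With probability $1-o(1)$, this is within budget and each block retains between $\varepsilon m/(7d)$ and $\varepsilon m/(5d)$ hints.

For the resulting empirical distribution, (6) applies, $E_-=0$, and
$$E_+\ge d^2\cdot d\cdot\frac{D\varepsilon}{3d^2}\cdot\frac{\varepsilon}{7d}=1000 .$$
By Chebyshev's inequality, the algorithm outputs $1$ with probability at least $0.99$. Sampling without replacement changes this by $O(n^2/m)=o(1)$. ∎

## 7. Remarks

1. **Efficiency.** An efficient version of Theorem 1 is unlikely in general. Gaussian elimination learns parities under $\mathrm{Sub}(\rho)$ for any fixed $\rho<1/2$. Under ATV, the same problem contains learning parity with noise.

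2. **Sub versus TV.** The exponent $2$ in Corollary 2 cannot be lowered between these two oblivious models either. Consider testing whether $P$ is uniform on $[k]$ or $1/4$-far from uniform, at a small constant rate. Counting collisions needs $O(\sqrt k)$ samples under Sub. Under TV the problem contains tolerant uniformity testing, which needs $\Omega(k/\log k)$ samples [VV].

3. **Small rates.** Our bounds for testing match up to constants at every fixed rate. As $\varepsilon\to0$, Corollary 2 gives $O(n^2)$ and Theorem 3(a) gives $\Omega(\varepsilon n^2)$. We leave this factor of $\varepsilon$ open.
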